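\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Asymptotically tight bounds on the performance of differential-phase-shift quantum key distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much loss differential-phase-shift (DPS) quantum key distribution (QKD) can tolerate, to leading order in a small error rate $Q$. We present a sequential attack in which the eavesdropper filters consecutive pulses jointly and gives up unambiguous discrimination. For pulses of mean photon number $\mu$, it rules out a secret key when the detection probability falls below $(1-e^{-4\mu})^{(1+o(1))\pi/(4\sqrt{Q})}$. As $Q\to0$, this reduces the known upper bound on the distance by a factor larger than two, which is about $3.7$ for $\mu=0.2$. A security proof against general attacks shows that this exponent is exact. It follows that, at a fixed error rate, the optimal key rate scales with the transmittance $\eta$ as $\eta^{1+(4/\pi+o(1))\sqrt{Q}}$.
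\end{abstract}

\maketitle

\section{INTRODUCTION}

A weak coherent pulse occasionally contains several photons. An eavesdropper (Eve) can keep one of them and let the others reach the receiver (Bob), while she blocks the remaining pulses of the sender (Alice). This photon number splitting attack \cite{pns} limits the key rate of the BB84 quantum key distribution (QKD) protocol to $O(\eta^2)$, where $\eta$ is the transmittance of the channel.

Decoy states restore a rate linear in $\eta$ \cite{decoy}. Differential-phase-shift (DPS) QKD \cite{dps} pursues the same goal with simpler hardware, by encoding the key in the relative phases of a train of pulses. How close it comes is only partly known. It performs well against restricted attacks \cite{waks,branciard}, and it is secure under a relativistic timing condition \cite{sandfuchs}. Without such restrictions, proofs based on blocks of three pulses give a rate of order $\eta^2$ \cite{three}, and block-wise phase randomization raises this to $\eta^{3/2}$ for small error rates \cite{tkk}. For phase-randomized blocks of $n$ pulses, Mizutani and Tsurumaru found the tight scaling $\eta^{1+1/(n-2)}$, but their lower bound requires an error rate equal to zero \cite{mt}.

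In the presence of errors, the distance is limited by sequential attacks, which were proposed in \cite{waks} and developed in \cite{czll,tsurumaru,ctm}. To our knowledge, the strongest bound of this kind is that of G\'omez-Sousa and Curty \cite{gc}. It rests on the optimal unambiguous state discrimination (USD) of the relative phases.

Here we show that unambiguous measurements are far from optimal for Eve, and we find the optimum to leading order. Let $G$ be the probability of a click per pulse (the gain), $Q$ the quantum bit error rate (QBER), and $\mu$ the mean photon number. As $Q\to0$, the attack of \cite{gc} requires
\begin{equation}\label{old}
\ln\frac1G\geq[1-o(1)]\frac{\pi}{2\sqrt Q}\ln\frac{1}{1-e^{-2\mu}}.
\end{equation}
We prove that the boundary between the secure and the insecure regions lies at
\begin{equation}\label{new}
\ln\frac1G=[1+o(1)]\frac{\pi}{4\sqrt Q}\ln\frac{1}{1-e^{-4\mu}}.
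\end{equation}
An explicit intercept-resend attack covers the smaller gains (Theorem~\ref{t1}). For gains above the boundary, the protocol is secure against general attacks, with threshold detectors and without phase randomization (Theorem~\ref{t2}). Together, these results give the scaling $\eta^{1+(4/\pi+o(1))\sqrt Q}$ of the key rate. The attack adapts to coherent states the oracle interrogation of van Dam \cite{vandam}, which learns $L$ bits from about $L/2$ quantum queries.

Section~\ref{protocol} recalls the protocol and fixes our assumptions. Section~\ref{attacks} introduces the attack, computes its gain and QBER, and states the resulting bounds. Section~\ref{conc} summarizes them. The security proof that establishes optimality is given in the appendix.

\section{Differential-phase-shift QKD}\label{protocol}

Alice draws independent uniform bits $x_i$ and sends the coherent states $\ket{(-1)^{x_i}\alpha}$. We consider weak pulses, with $0<\mu=|\alpha|^2\leq1$. Bob uses an interferometer whose delay equals the pulse spacing, followed by two threshold detectors. In time slot $j$, half of pulse $j$ interferes with half of pulse $j+1$, and the detector that clicks indicates $x_j\oplus x_{j+1}$. If both click, Bob chooses a random bit. He announces the slots in which he obtained a click, and the users apply error correction and privacy amplification to the corresponding bits.

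A channel of overall transmittance $\eta$ gives the gain
\begin{equation}\label{geta}
G=1-e^{-\mu\eta}.
\end{equation}
In Eve's absence, we assume that the slots click independently with probability $G$, and that each click gives a wrong bit independently with probability $Q$.

We adopt the untrusted device scenario of \cite{ctm,gc}, in which all loss and noise are attributed to Eve. She has a phase reference and may delay the signals. As in those works, an attack must reproduce $G$ and $Q$, and any two of its clicks must be more than $d$ slots apart, where $d$ represents the dead-time. It need not reproduce finer correlations between the click times.

For the security proof, we assume ideal threshold detectors without dead-time. The users then also check that two kinds of rare events are not too frequent. Our attack passes these checks as well, so the upper and the lower bounds apply to the same protocol.

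\section{Sequential attacks with a joint filter}\label{attacks}

In a sequential attack, Eve tries to learn the phases of $L$ consecutive pulses. When she succeeds she sends Bob a signal spread over these $L$ modes, and otherwise she sends the vacuum. Such an attack breaks entanglement, so no secret key can be distilled from the data that it produces \cite{cll}.

Tsurumaru observed that a smooth envelope reduces the errors caused by the resent signal \cite{tsurumaru}. The optimal envelope, obtained in \cite{ctm}, gives an error probability close to $\pi^2/(4L^2)$. Eve therefore needs $L\approx\pi/(2\sqrt Q)$. Since she causes errors of order $L^{-2}$ in any case, she does not need to be certain about the phases. Filters that allow errors were considered in \cite{czll}, where they act on each pulse separately. We show next that a joint filter gains a factor exponential in $L$ while adding a negligible error.

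\subsection{Almost unambiguous discrimination of the phases}\label{meas}

In the basis of even and odd superpositions of $\ket{\pm\alpha}$, we have $\ket{\pm\alpha}=a\ket0\pm b\ket1$, with $a,b>0$ and
\begin{equation}
a^2=\frac{1+e^{-2\mu}}{2},\qquad b^2=\frac{1-e^{-2\mu}}{2}.
\end{equation}
We write $p=2b^2$ for the success probability of USD on one pulse, and we define $r=b^2/a^2<1$ and
\begin{equation}\label{D}
D=\ln\frac{1}{2ab}=\frac12\ln\frac{1}{1-e^{-4\mu}}.
\end{equation}
Note that $a^2(1-r)=1-p$. For $\mu\leq1$ we have $D\geq D_1>0$, where $D_1$ is the value at $\mu=1$. Hence
\begin{equation}\label{c0}
\ln(1/r)=2D+2\ln(2a^2)\leq c_0D,
\end{equation}
with the absolute constant $c_0=2+(2\ln2)/D_1$.

The state of $L$ pulses is
\begin{equation}\label{block}
\sum_{S\in\{0,1\}^L}(-1)^{x\cdot S}a^{k(S)}b^{L-k(S)}\ket S,
\end{equation}
where $k(S)$ is the number of zeros in $S$. USD lowers all these amplitudes to the smallest one, $b^L$, and succeeds with probability $p^L$. However, almost all strings have nearly $L/2$ zeros. As van Dam noticed \cite{vandam}, a uniform superposition that omits the strings with few zeros still reveals $x$ with high probability. It is thus enough to lower the amplitudes to about $(ab)^{L/2}$, which succeeds with a probability of about $e^{-LD}$.

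The following sequential filter does this. Fix an integer $z\geq0$. Eve stores the pulses in a quantum memory as they arrive. Let $\Pi_t$ project onto the strings of the first $t$ pulses that contain at least $z$ zeros. When pulse $t$ arrives, she performs the measurement with Kraus operators
\begin{eqnarray}\label{filter}
F_{{\rm succ},t}&=&I-(1-\sqrt r)\,\Pi_{t-1}\otimes\ket0\bra0,\nonumber\\
F_{{\rm fail},t}&=&\sqrt{1-r}\;\Pi_{t-1}\otimes\ket0\bra0.
\end{eqnarray}
Thus the first $z$ zeros pass freely, and each later zero is attenuated by $\sqrt r$. Eve continues until the first failure. If it occurs at pulse $L+1$, we speak of a {\it run of length} $L$.

This outcome requires $k(S)\geq z$, and it leaves pulse $L+1$ in the state $\ket0$. The modulus of the amplitude of $\ket S$ in (\ref{block}) becomes
\begin{equation}
a^{k}b^{L-k}\,r^{(k-z)/2}\,a\sqrt{1-r}=\sqrt{1-p}\;a^zb^{L-z},
\end{equation}
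which does not depend on $k=k(S)$. A run of length $L\geq z$ therefore has probability
\begin{equation}\label{P}
P_z(L)=(1-p)\,a^{2z}b^{2(L-z)}V_z(L),
\end{equation}
where $V_z(L)=\sum_{k=z}^L\binom Lk$. It leaves Eve with exactly the state used in \cite{vandam},
\begin{equation}\label{flat}
\frac{1}{\sqrt{V_z(L)}}\sum_{S:\,k(S)\geq z}(-1)^{x\cdot S}\ket S.
\end{equation}

Eve now measures each of the $L$ qubits in the basis $(\ket0\pm\ket1)/\sqrt2$ and obtains estimates $x_i'$ of the bits $x_i$. Let $\tau_i=(-1)^{x_i\oplus x_i'}$, and let $L\geq2$. The observable $(-1)^{x_i'\oplus x_{i+1}'}$ flips the bits $i$ and $i+1$ of $S$. By (\ref{flat}), the mean of $\tau_i\tau_{i+1}$ is then the fraction of the strings with $k(S)\geq z$ that keep this property after the flip.

A string loses the property precisely when $S_i=S_{i+1}=0$ and its other bits contain $z-2$ or $z-1$ zeros. There are $\binom{L-2}{z-2}+\binom{L-2}{z-1}=\binom{L-1}{z-1}$ such strings, where binomial coefficients with a negative lower index vanish. Consequently,
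\begin{equation}\label{u}
\langle\tau_i\tau_{i+1}\rangle=1-u_z(L),\qquad u_z(L)=\frac{\binom{L-1}{z-1}}{V_z(L)}.
\end{equation}
Neither the length of the run nor the distribution of the signs $\tau_i$ depends on $x$.

\subsection{Eavesdropping strategy}\label{strategy}

Eve chooses probabilities $q_L\in[0,1]$, with $q_0=q_1=0$. After a run of length $L$, with probability $q_L$ she sends Bob the single-photon state
\begin{equation}\label{resend}
\sum_{i=1}^LA_i(-1)^{x_i'}\hat c_i^\dagger\ket{\rm vac}.
\end{equation}
Here $\hat c_i^\dagger$ creates a photon in the mode of pulse $i$, and
\begin{equation}
A_i=\sqrt{\frac{2}{L+1}}\sin\frac{\pi i}{L+1}
\end{equation}
is the optimal envelope of \cite{ctm}. She appends $1+d$ vacuum states, one for the pulse that failed and $d$ for further pulses that she discards. This keeps Bob's clicks more than $d$ slots apart. With probability $1-q_L$ she sends $L+1$ vacuum states instead.

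In both cases she starts a new run with the next pulse. These cycles are independent and identically distributed. For $z=0$, the strategy reduces to the USD attack of \cite{ctm}.

\subsection{Gain}

Each state (\ref{resend}) produces one click, so the mean number of clicks per cycle is
\begin{equation}
N_{\rm c}=\sum_{L\geq z}q_LP_z(L).
\end{equation}
The operators (\ref{filter}) are diagonal in the basis $\ket S$. The statistics of the run length are therefore those of a classical sequence of independent bits, each equal to zero with probability $a^2$. It takes on average $z/a^2$ pulses to collect $z$ zeros. After that, each pulse fails with probability $1-p$. Dividing $N_{\rm c}$ by the mean length of a cycle, we obtain
\begin{equation}\label{gain}
G=\frac{N_{\rm c}}{z/a^2+1/(1-p)+dN_{\rm c}}.
\end{equation}

\subsection{Quantum bit error rate}

Put $A_0=A_{L+1}=0$. The photon (\ref{resend}) reaches the wrong detector in slot $j$ with probability $|A_j\tau_j-A_{j+1}\tau_{j+1}|^2/4$, for $0\leq j\leq L$. We sum over $j$ and use (\ref{u}) together with $\sum_jA_jA_{j+1}=\cos[\pi/(L+1)]$. The error probability of a run of length $L$ is then
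\begin{equation}\label{e}
e_z(L)=\sin^2\frac{\pi}{2(L+1)}+\frac{u_z(L)}{2}\cos\frac{\pi}{L+1},
\end{equation}
and the QBER is
\begin{equation}\label{qber}
Q=\frac{1}{N_{\rm c}}\sum_{L\geq z}q_LP_z(L)\,e_z(L).
\end{equation}

Eve can reach any smaller gain by scaling all the $q_L$. She can also raise the QBER to any value up to $1/2$. To do so, she occasionally replaces $A_i$ with $(-1)^iA_i$, which exchanges the roles of Bob's detectors.

\subsection{Evaluation}\label{eval}

Table~\ref{tab} evaluates (\ref{gain}) and (\ref{qber}) for $\mu=0.2$, when Eve resends all the runs of length at least $L_{\rm min}$. It also gives the gain of the attack of \cite{gc} at the same QBER. In that attack, a block of $L$ modes occurs with probability $(1-p)p^{L-1}$ and has error probability $e_0(L)$, and a cycle has mean length $(2-p)/(1-p)$ when $d=0$. A dead-time adds $d$ to $1/G$ in both attacks, so it does not change which one is stronger. The improvement is modest at error rates of a few percent, and it grows quickly as $Q$ decreases.

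\begin{table}
\caption{Rounded values of the closed-form expressions for $\mu=0.2$ and $d=0$. A larger gain means a stronger bound. For \cite{gc}, the block length is not truncated, and the resending probability of the shortest block is adjusted to match the QBER.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$z$&$L_{\rm min}$&$Q$&$G$, Eq.~(\ref{gain})&$G$, Ref.~\cite{gc}\\
\hline
1&7&$3.75\%$&$7.9\times10^{-4}$&$6.4\times10^{-4}$\\
2&9&$2.88\%$&$3.0\times10^{-4}$&$1.9\times10^{-4}$\\
3&12&$1.92\%$&$4.1\times10^{-5}$&$2.0\times10^{-5}$\\
4&17&$0.90\%$&$6.7\times10^{-7}$&$6.0\times10^{-8}$\\
7&26&$0.44\%$&$2.6\times10^{-9}$&$2.0\times10^{-11}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The behavior for small $Q$ is as follows.

\begin{theorem}\label{t1}
For every $\epsilon>0$ there is $Q_0>0$ with the following property. If $0<Q\leq Q_0$, $0<\mu\leq1$, $d\leq Q^{-2}$ and
\begin{equation}
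0<G\leq\exp\Big[-(1+\epsilon)\frac{\pi D}{2\sqrt Q}\Big],
\end{equation}
then the attack of section~\ref{strategy} can reproduce $G$ and $Q$. The secret key rate is therefore zero.
\end{theorem}

\begin{proof}
Let Eve resend only the runs of length $L$, where
\begin{equation}\label{choice}
L=\Big\lceil\frac{\pi}{2\sqrt Q}\Big\rceil,\qquad z=\Big\lfloor\frac L2-\sqrt{2L\ln L}\Big\rfloor.
\end{equation}
For small $Q$ we have $z\geq1$. Hoeffding's inequality \cite{hoeffding} gives $\sum_{k\leq z}\binom Lk\leq2^LL^{-4}$. Hence $V_z(L)\geq2^{L-1}$ and $u_z(L)\leq2L^{-4}$, so that
\begin{equation}
e_z(L)\leq\frac{\pi^2}{4(L+1)^2}+\frac{1}{L^4}\leq\frac{\pi^2}{4L^2}\leq Q.
\end{equation}
Since $1-p\geq e^{-2}$, equation (\ref{P}) gives
\begin{equation}
P_z(L)\geq\tfrac12e^{-2}(2ab)^Lr^{L/2-z}.
\end{equation}
The denominator in (\ref{gain}) is at most $L+8+d$. By (\ref{c0}), the gain $G_{\rm E}$ obtained with $q_L=1$ satisfies
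\begin{eqnarray}
\ln(1/G_{\rm E})&\leq&LD+c_0D\big(\sqrt{2L\ln L}+1\big)\nonumber\\
&&+\ln[2e^2(L+8+d)].
\end{eqnarray}
We have $d\leq L^4$ and $D\geq D_1$. The right-hand side is therefore $[1+o(1)]\pi D/(2\sqrt Q)$, uniformly in $\mu$. Finally, Eve lowers the gain and raises the QBER to the required values.
\end{proof}

For comparison, let $M_{\rm min}$ be the smallest number of relative phases in a block resent by the attack of \cite{gc}. Its gain is at most $p^{M_{\rm min}}$, and its resent blocks have at most $\bar L=M_{\rm min}+1+1/(1-p)$ modes on average. Since $e_0$ is convex and decreasing, its QBER is at least $e_0(\bar L)$. This proves (\ref{old}).

Now $e^{-2D}=p(2-p)>p$, so $\ln(1/p)>2D$ for every $\mu$. At fixed $\mu$, the length of fiber that corresponds to a small gain is asymptotically proportional to $\ln(1/G)$. As $Q\to0$, Theorem~\ref{t1} thus divides the upper bound on the distance by $\ln(1/p)/D>2$. For $\mu=0.2$ this ratio is $1.110/0.298\approx3.7$.

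No attack, sequential or not, can reduce the constant any further.

\begin{theorem}\label{t2}
For every $\epsilon\in(0,1)$ there are $Q_0,c>0$ with the following property. If $0<Q\leq Q_0$, $0<\mu\leq1$ and
\begin{equation}\label{range}
\exp\Big[-(1-\epsilon)\frac{\pi D}{2\sqrt Q}\Big]\leq G\leq Q^3,
\end{equation}
then DPS QKD, with the classical post-processing of appendix~\ref{app}, is secure against general attacks and has an asymptotic key rate of at least $cG$ per pulse.
\end{theorem}

The proof is in appendix~\ref{app}. The condition $G\leq Q^3$ serves only to make nearby clicks rare, and Bob can enforce it with an attenuator.

Finally, let $R(\eta,Q)$ be the asymptotic key rate per pulse in the scenario of section~\ref{protocol}, optimized over $\mu\leq1$.

\begin{corollary}
For every $\epsilon>0$, every sufficiently small fixed $Q>0$, and all sufficiently small $\eta$,
\begin{equation}
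\eta^{1+(4/\pi+\epsilon)\sqrt Q}\leq R(\eta,Q)\leq\eta^{1+(4/\pi-\epsilon)\sqrt Q}.
\end{equation}
\end{corollary}

\begin{proof}
Take $L$ and $z$ from (\ref{choice}), and let $M=L-z=[1+o(1)]\pi/(4\sqrt Q)$. We have $a^2\geq1/2$ and $b^2\geq0.4\mu$. By (\ref{P}) and (\ref{gain}), Eve reaches a gain of at least $C\mu^M$, where $C>0$ depends only on $Q$. A positive key rate then requires $\mu\eta\geq G>C\mu^M$. Each click yields at most one secret bit, so
\begin{equation}
R\leq\mu\eta=O\big(\eta^{1+1/(M-1)}\big).
\end{equation}

For the lower bound, apply Theorem~\ref{t2} with a small $\epsilon'$, and put $\theta=(1-\epsilon')\pi/(4\sqrt Q)>1$. Choose $\mu$ such that $\mu\eta/2=(4\mu)^\theta$. For small $\eta$ we have $\mu\leq1$ and $G\leq Q^3$. Moreover, $G\geq\mu\eta/2\geq(1-e^{-4\mu})^\theta$, so (\ref{range}) holds. Hence
\begin{equation}
R\geq c\mu\eta/2=\Omega\big(\eta^{1+1/(\theta-1)}\big).
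\end{equation}
For small $\epsilon'$ and $Q$, both $1/(M-1)$ and $1/(\theta-1)$ lie within $\epsilon\sqrt Q/2$ of $4\sqrt Q/\pi$. The remaining margin absorbs the constants as $\eta\to0$.
\end{proof}

Applied to the attack of \cite{gc}, the first half of this proof gives only the coefficient $2/\pi$ in place of $4/\pi$.

\section{CONCLUSION}\label{conc}

We have presented a sequential attack on DPS QKD in which Eve filters a run of pulses jointly and accepts a small probability of misidentifying their phases. Its gain and its error rate have closed forms. For small error rates, it tightens the upper bound on the distance obtained from optimal unambiguous discrimination by more than a factor of two. We have also proved a matching security statement against general attacks. An intercept-resend strategy is therefore optimal to leading order, the critical gain is given by (\ref{new}), and the key rate scales as $\eta^{1+(4/\pi+o(1))\sqrt Q}$.

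The formulas for the attack hold at any error rate, but its optimality is established only as $Q\to0$. The constants of Theorem~\ref{t2} have not been optimized and are too small to certify an experiment. The exact boundary at error rates of a few percent remains open, as does the case of trusted detectors.

\appendix

\section{Optimality of Eve's attack}\label{app}

Here we prove Theorem~\ref{t2}. The entanglement-based picture, Bob's which-path measurement and the change of variables in (\ref{psi}) follow \cite{tkk}. Bounding multi-photon events by multiple clicks is a standard device, as is the use of Azuma's inequality for coherent attacks \cite{boileau}.

The new part is the estimate of the phase error rate. A small QBER forces Bob's photon to extend over about $\pi/(2\sqrt Q)$ pulses. A phase error rate of $1/2$ would force the string of photon number parities to look balanced over that whole region. This costs a factor $e^{-D}$ in probability per pulse, so it cannot happen often enough.

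We fix $\kappa=\epsilon/5$ and $\delta=\kappa/c_0$, and we set
\begin{eqnarray}
&\ell=\lceil Q^{-1/4}\rceil,\qquad n=\ell^5,&\nonumber\\
&\displaystyle J=\Big\lfloor\frac{(1-\kappa)\pi}{2\sqrt Q}\Big\rfloor,\qquad K=\Big\lfloor\frac{(1-\kappa)J}{\ell}\Big\rfloor.&
\end{eqnarray}
Below, ``for small $Q$'' and $o(1)$ refer to $Q\to0$ at fixed $\epsilon$. All such estimates are uniform in $\mu$, in $G$ and in the attack.

\subsection{Post-processing}

The users divide the slots into $N$ consecutive {\it frames} of $n+1$ slots. Within a frame, the slots are labeled $0,\ldots,n$, and the pulses $1,\ldots,n$ feed only these slots. The pulses $0$ and $n+1$ are shared with the neighboring frames.

A frame is {\it detected} if it contains a click. It is {\it accepted} if exactly one slot $j$ clicks and $1\leq j\leq n-1$. In that case Alice's bit is $x_j\oplus x_{j+1}$. A detected frame is {\it erroneous} if it is not accepted, or if it is accepted and Bob's bit is wrong.

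After the transmission, each frame is declared a test frame or a key frame with probability $1/2$. Let $N_{\rm det}$ be the number of detected frames, and let $N_{\rm err}$ be the number of erroneous test frames. The users abort unless
\begin{eqnarray}\label{test}
\frac{N_{\rm det}}{N}&\geq&f_{\rm det}\equiv(n+1)G(1-nG),\nonumber\\
\frac{2N_{\rm err}}{N}&\leq&f_{\rm err}\equiv(n+1)G(Q+nG)+2G.
\end{eqnarray}
The sifted key consists of Alice's bits in the $N_{\rm k}$ accepted key frames. Since $n\geq Q^{-5/4}$ and $nG=O(Q^{7/4})$, for small $Q$ we have
\begin{equation}\label{ratios}
f_{\rm err}/f_{\rm det}=Q[1+o(1)],\qquad f_{\rm det}\geq nG/2.
\end{equation}

In Eve's absence, a frame is detected with probability at least $(n+1)G(1-nG/2)$. It is erroneous with probability at most $(n+1)G(Q+nG/2)+2G$. The test is therefore passed with probability tending to one as $N\to\infty$.

Whenever the attack of Theorem~\ref{t1} reproduces $G$ and $Q$, it passes the same test. To see this, take $d=n$, which is at most $Q^{-2}$ for small $Q$. No frame then contains two clicks. The cycle lengths are aperiodic, so by the renewal theorem the clicks are asymptotically uniform over the $n+1$ positions in a frame. The two fractions in (\ref{test}) tend, respectively, to $(n+1)G$ and to at most $(n+1)GQ+2G$.

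\subsection{Virtual protocol}

Alice may equivalently prepare $a\ket0_A\ket0+b\ket1_A\ket1$ for each pulse, and obtain $x_i$ by measuring the Pauli operator $X_i$ on her qubit. If she measures the operators $Z_i$ instead, she obtains a string $S\in\{0,1\}^n$ in each frame. Whatever Eve does, the bits of these strings are independent and equal to one with probability $b^2$.

Bob's first beam splitter maps $\hat c_i^\dagger$ to $(\hat u_i^\dagger+\hat v_{i-1}^\dagger)/\sqrt2$. In slot $j$, his detectors measure the modes $(\hat u_j\pm\hat v_j)/\sqrt2$. We let Eve prepare the modes $\hat u_0$ and $\hat v_n$ directly, which can only help her. Each frame then has its own system, made of $n$ qubits and the modes $\hat u_0,\hat c_1,\ldots,\hat c_n,\hat v_n$.

In a key frame, Bob first measures the total photon number in each slot. This fixes his announcement. If the frame is accepted with a click in slot $j$, the {\it key qubit} is the one with Pauli operators $X_jX_{j+1}$ and $Z_j$. The following data can be obtained without acting on it: the bits $S_k$ with $k\neq j,j+1$, the parity $S_j\oplus S_{j+1}$, and the photon numbers in $\hat u_j$ and $\hat v_j$.

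We use the complementarity theorem \cite{koashi} in its asymptotic form. Suppose that the values $Z_j$ of the key qubits are guessed from such data. Suppose also that, uniformly over all attacks, the probability of passing the test with a fraction of wrong guesses above $e_{\rm ph}<1/2$ vanishes as $N\to\infty$. Then verified one-way error correction and random linear hashing give a secure key of length
\begin{equation}\label{key}
N_{\rm k}[1-h(e_{\rm ph})]-{\rm leak}-o(N).
\end{equation}
Here $h$ is the binary entropy, and ${\rm leak}$ is the number of bits used for error correction.

To define the guess, we split $\{1,\ldots,n\}$ into $\ell^4$ {\it cells} of $\ell$ consecutive sites. Let $C(i)$ be the cell that contains $i$. If slot $j$ holds several photons, the guess is uniformly random. If it holds one photon, Bob learns the pulse $i\in\{j,j+1\}$ from which it came. The users then compute
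\begin{equation}
\phi=\frac1\ell\sum_{k\in C(i)\setminus\{j,j+1\}}(-1)^{S_k}
\end{equation}
and guess $S_i=1$ with probability $(1+\phi)/2$. Given the parity, this is also a guess for $Z_j$.

The {\it score} of a key frame is $+1$ for a correct guess, $-1$ for a wrong one, and $0$ if the frame is not accepted. In this virtual protocol, Alice measures the whole string $S$ in every key frame.

\subsection{Crowded strings}

We call $S$ {\it crowded} if more than $K$ cells each contain at least $(1/2-\delta)\ell$ ones. Let $w$ be the number of ones in a given cell. Markov's inequality for $r^{-w}$, together with (\ref{c0}), gives
\begin{eqnarray}
\Pr[w\geq(\tfrac12-\delta)\ell]&\leq&r^{(1/2-\delta)\ell}(2a^2)^\ell\nonumber\\
&=&e^{-\ell D}r^{-\delta\ell}\leq e^{-(1-\kappa)\ell D}.
\end{eqnarray}
For small $Q$ we have $4\ln\ell\leq\kappa\ell D_1$ and $J\geq(1-2\kappa)\pi/(2\sqrt Q)$. Also, $(K+1)\ell\geq(1-\kappa)J$. A union bound over the sets of $K+1$ cells yields
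\begin{eqnarray}\label{crowded}
\Pr[S\ \text{crowded}]&\leq&\big[\ell^4e^{-(1-\kappa)\ell D}\big]^{K+1}\nonumber\\
&\leq&e^{-(1-2\kappa)(1-\kappa)JD}\nonumber\\
&\leq&e^{-(1-5\kappa)\pi D/(2\sqrt Q)}\leq G.
\end{eqnarray}

\subsection{Spreading of the photon}

For a finitely supported function $\psi:\mathbb Z\to\mathbb C$, let $\nabla\psi(i)=\psi(i+1)-\psi(i)$. We write $\|\psi\|$ for the Euclidean norm, and $\|\psi\|_{\bar B}$ for the norm of the restriction to the complement of a set $B$.

\begin{lemma}\label{l1}
If $B\subset\mathbb Z$ has at most $(1-\kappa)J$ elements, then
\begin{equation}
\|\psi\|\leq\frac{\|\nabla\psi\|}{2\sin(\pi/2J)}+\frac{\|\psi\|_{\bar B}}{\sqrt\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t$ be the $J$th largest of the values $|\psi(i)|$. Write $|\psi|=f+g$, with $g=\min(|\psi|,t)$.

The function $f$ is nonzero at no more than $J-1$ sites, and $\|\nabla f\|\leq\|\nabla\psi\|$. On an interval of $s$ sites with zero boundary values, the smallest eigenvalue of $\nabla^\dagger\nabla$ is $4\sin^2[\pi/(2s+2)]$. Applying this to each maximal interval in the support of $f$, we obtain $\|\nabla f\|\geq2\sin(\pi/2J)\|f\|$.

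At least $\kappa J$ sites outside $B$ satisfy $|\psi(i)|\geq t$, so $\kappa Jt^2\leq\|\psi\|_{\bar B}^2$. Therefore
\begin{equation}
\|g\|^2\leq(1-\kappa)Jt^2+\|\psi\|_{\bar B}^2\leq\|\psi\|_{\bar B}^2/\kappa.
\end{equation}
The claim follows from $\|\psi\|\leq\|f\|+\|g\|$.
\end{proof}

\subsection{A single frame}

Let $\rho$ be an arbitrary state of the system of one frame. We denote by $P_{\rm det}$ and $P_{\rm err}$ the probabilities that it is detected and that it is erroneous when it is used as a test frame. We denote by $P_{\rm cr}$ and $Y$ the probability that $S$ is crowded and the mean score when it is used as a key frame. All four quantities are linear in $\rho$.

\begin{lemma}\label{l2}
Let $y=\delta^2\kappa^3/5$. For small $Q$, every state with
\begin{equation}\label{hyp}
P_{\rm err}\leq(1+\kappa)QP_{\rm det},\qquad P_{\rm cr}\leq3P_{\rm det}/n
\end{equation}
satisfies $Y\geq yP_{\rm det}$.
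\end{lemma}

\begin{proof}
{\it Reduction to one photon.} Let $\nu$ be the total photon number in $\hat c_1,\ldots,\hat c_n$, and let $\nu'$ be that in $\hat u_0,\hat v_n$. The operators that define the four quantities commute with $\nu$ and $\nu'$. We may thus treat each pair of values separately.

If $\nu'\geq1$, the frame is always erroneous. If $\nu'=0$, the statistics of the photon numbers per slot are obtained by counting the photons in each mode $\hat c_i$ and sending each of them independently to slot $i-1$ or $i$. For $\nu\geq2$, they all reach the same slot with probability at most $2\cdot2^{-\nu}\leq1/2$. Hence the weight $W_1$ of the sector $\nu=1$, $\nu'=0$ satisfies
\begin{equation}\label{W1}
P_{\rm det}-2P_{\rm err}\leq W_1\leq P_{\rm det}.
\end{equation}
The other sectors contribute nothing to $Y$.

We write a purification of the unnormalized state in this sector as
\begin{equation}\label{psi}
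\sum_{T,\lambda}\sum_{i=1}^n\psi_{T\lambda}(i)\,\ket{T\oplus1_i}_A\,\hat c_i^\dagger\ket{\rm vac}\,\ket\lambda.
\end{equation}
Here $T\in\{0,1\}^n$, the string $1_i$ has a single one at position $i$, and the states $\ket\lambda$ are orthonormal. We set $\psi_{T\lambda}(i)=0$ outside $\{1,\ldots,n\}$.

{\it Bit errors.} Let $1\leq j\leq n-1$. Up to a sign, the amplitude for Alice's outcome $x$, the index $\lambda$, and a click of the wrong detector in slot $j$ is
\begin{equation}
\frac12\,2^{-n/2}\sum_T(-1)^{x\cdot T}\nabla\psi_{T\lambda}(j).
\end{equation}
By Parseval's identity, a wrong click in this slot has probability $\sum_{T,\lambda}|\nabla\psi_{T\lambda}(j)|^2/4$. A click in slot $0$ or $n$ is always erroneous, and it has probability $\sum_{T,\lambda}(|\psi_{T\lambda}(1)|^2+|\psi_{T\lambda}(n)|^2)/2$. Thus
\begin{equation}\label{grad}
\sum_{T,\lambda}\|\nabla\psi_{T\lambda}\|^2\leq4P_{\rm err}.
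\end{equation}

{\it Weight outside the balanced cells.} Given $T$, put $\sigma_k=(-1)^{T_k}$ and $m_C=\ell^{-1}\sum_{k\in C}\sigma_k$. We call a cell {\it balanced} if $|m_C|<\delta$, and we denote by $B(T)$ the union of the balanced cells. We call $T$ {\it regular} if it has at most $K$ such cells.

In a balanced cell, $T\oplus1_i$ has more than $(1-\delta)\ell/2-1$ ones. This is at least $(1/2-\delta)\ell$ once $\delta\ell\geq2$. If $T$ is not regular, then $T\oplus1_i$ is therefore crowded for every $i$. By (\ref{W1}), the regular strings carry a weight
\begin{equation}\label{Wreg}
W_{\rm reg}\geq P_{\rm det}-2P_{\rm err}-P_{\rm cr}\geq[1-o(1)]P_{\rm det}.
\end{equation}

Let $W_{\rm out}=\sum_{T,\lambda}\sum_{i\notin B(T)}|\psi_{T\lambda}(i)|^2$. For regular $T$ we have $|B(T)|\leq K\ell\leq(1-\kappa)J$, so Lemma~\ref{l1} applies. Minkowski's inequality over the regular $T$ and all $\lambda$, together with (\ref{grad}), gives
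\begin{equation}
\sqrt{W_{\rm reg}}\leq\frac{\sqrt{P_{\rm err}}}{\sin(\pi/2J)}+\sqrt{\frac{W_{\rm out}}{\kappa}}.
\end{equation}
As $Q\to0$, the ratio $\sqrt Q/\sin(\pi/2J)$ tends to $1-\kappa$. Moreover, $(1-\kappa)\sqrt{1+\kappa}\leq1-\kappa/2$. From (\ref{hyp}) and (\ref{Wreg}) we conclude that
\begin{equation}\label{Wout}
W_{\rm out}\geq[\kappa^3/4-o(1)]P_{\rm det}.
\end{equation}

{\it The score.} In a key frame, the outcomes $S=T\oplus1_i$ and $i$ occur with probability $\sum_\lambda|\psi_{T\lambda}(i)|^2$. We have $S_i=1$ exactly when $\sigma_i=1$. If the frame is accepted, its mean score is therefore $\sigma_i\phi\geq\sigma_im_{C(i)}-2/\ell$. Otherwise the photon is found in slot $0$ or $n$ and the score is zero. This last event has total probability at most $P_{\rm err}$. Hence
\begin{equation}\label{Y1}
Y\geq\sum_{T,\lambda,i}|\psi_{T\lambda}(i)|^2\sigma_im_{C(i)}-\frac{2P_{\rm det}}{\ell}-P_{\rm err}.
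\end{equation}

Fix $\psi=\psi_{T\lambda}$ and a cell $C$. Let $w_C=\sum_{i\in C}|\psi(i)|^2$ and
\begin{equation}
\Delta_C=\sum_{k:\,k,k+1\in C}\big||\psi(k+1)|^2-|\psi(k)|^2\big|.
\end{equation}
For $i\in C$, the value $|\psi(i)|^2$ differs from $w_C/\ell$ by at most $\Delta_C$. It follows that
\begin{equation}
\sum_{i\in C}|\psi(i)|^2\sigma_im_C\geq m_C^2w_C-\ell\Delta_C.
\end{equation}
The term $m_C^2w_C$ is never negative, and it is at least $\delta^2w_C$ if $C$ is not balanced. By the Cauchy-Schwarz inequality, $\sum_C\Delta_C\leq2\|\psi\|\|\nabla\psi\|$.

We sum over $T$ and $\lambda$, apply the Cauchy-Schwarz inequality again, and use (\ref{W1}) and (\ref{grad}). Equation (\ref{Y1}) becomes
\begin{equation}
Y\geq\delta^2W_{\rm out}-4\ell\sqrt{P_{\rm err}P_{\rm det}}-\frac{2P_{\rm det}}{\ell}-P_{\rm err}.
\end{equation}
Since $\ell\to\infty$ and $\ell\sqrt Q\to0$, the last three terms are $o(1)P_{\rm det}$. The lemma now follows from (\ref{Wout}).
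\end{proof}

\subsection{General attacks}

Eve may prepare an arbitrary joint state of all the frames. We let the users label and measure the frames one after another. Let $\rho_t$ be the state of frame $t$ conditioned on all earlier labels and outcomes, and let $\bar\rho=N^{-1}\sum_t\rho_t$. With $\chi$ denoting an indicator function, consider for each frame the five variables
\begin{eqnarray}
&\chi(\text{detected}),\quad2\chi(\text{test, erroneous}),&\nonumber\\
&2\chi(\text{key, detected}),\quad2\chi(\text{key, crowded}),&\nonumber\\
&2\chi(\text{key})\times\text{score}.&
\end{eqnarray}
Their conditional means are, respectively, $P_{\rm det}$, $P_{\rm err}$, $P_{\rm det}$, $P_{\rm cr}$ and $Y$, evaluated on $\rho_t$. Each variable is at most $2$ in modulus.

Put $\xi=N^{-1/3}$. By Azuma's inequality \cite{azuma}, each empirical mean lies within $\xi$ of the corresponding value on $\bar\rho$, except with probability $2\exp(-N\xi^2/32)$. The strings $S$ of different key frames are independent. By (\ref{crowded}), the fourth empirical mean is thus at most $G+\xi$, except with a probability that obeys the same bound.

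Outside these exceptional events, passing the test (\ref{test}) implies
\begin{eqnarray}
&P_{\rm det}(\bar\rho)\geq f_{\rm det}-\xi,\qquad P_{\rm err}(\bar\rho)\leq f_{\rm err}+\xi,&\nonumber\\
&P_{\rm cr}(\bar\rho)\leq G+2\xi.&
\end{eqnarray}
By (\ref{ratios}), the state $\bar\rho$ satisfies (\ref{hyp}) for small $Q$ and large $N$. Lemma~\ref{l2} then shows that the total score is at least $N[yP_{\rm det}(\bar\rho)-\xi]/2$, while $N_{\rm k}\leq N[P_{\rm det}(\bar\rho)+\xi]/2$. For large $N$, the score per accepted key frame is therefore at least $y/2$. Equivalently, the fraction of wrong guesses is at most
\begin{equation}
e_{\rm ph}=\frac12-\frac y4.
\end{equation}
This holds for every attack, so a key of length (\ref{key}) is secure.

It remains to evaluate this length in Eve's absence. A frame is then accepted with probability at least $f_{\rm det}-f_{\rm err}$, which exceeds $(n+1)G/2$ for small $Q$. The accepted bits have error rate $Q$, so ${\rm leak}=N_{\rm k}h(Q)+o(N)$ suffices. The asymptotic key rate per pulse is at least
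\begin{equation}
\frac G4\Big[1-h\Big(\frac12-\frac y4\Big)-h(Q)\Big].
\end{equation}
The number $y>0$ depends only on $\epsilon$, whereas $h(Q)\to0$. Theorem~\ref{t2} follows with $c=[1-h(1/2-y/4)]/8$.

\end{document}
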